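\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\jj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\maxSpec}{maxSpec}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\trd}{trd}

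\begin{document}

\title{Poisson geometry of PI Sklyanin algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the Sklyanin algebra of dimension $d\ge3$ attached to a complex elliptic curve and an arbitrary torsion point. We show that first order specialization makes $S$ a Poisson order over its center, and we determine the bracket: it extends the Feigin--Odesskii bracket of an isogenous curve by one or two Casimirs. We compute the PI degree of $S$ and prove that its Azumaya locus is the smooth locus of the center. This extends theorems of Walton, Wang and Yakimov from $d=3,4$ to all $d$. The number and dimensions of the irreducible representations over every central character are found when $d$ is prime, and when $d$ is odd and coprime to the order of the point.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. A \emph{Poisson order}, in the sense of Brown and Gordon \cite{BG}, is an algebra that is module-finite over a central Poisson subalgebra whose Hamiltonian derivations extend to the whole algebra. Its finite-dimensional central quotients are constant along symplectic cores. So a representation theoretic question about a whole core can be settled at one convenient point of it.

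Walton, Wang and Yakimov \cite{WWY1} proved that the PI 3-dimensional Sklyanin algebras are Poisson orders with a nonzero Jacobian bracket, and deduced their Azumaya loci and irreducible representations. In \cite{WWY2} they treated dimension $4$, apart from a few small PI degrees. Both papers use specializations of an undetermined higher level, and both pass to a twisted homogeneous coordinate ring by factoring out a central regular sequence. That reduction is special to dimensions $3$ and $4$. Our aim is to treat the Sklyanin algebras $Q_d(E,\tau)$ of Odesskii and Feigin \cite{OF1} for every $d\ge3$.

Let $\tau$ be a torsion point of the elliptic curve $E$. Put $S:=Q_d(E,\tau)$, $Z:=Z(S)$, $Y:=\maxSpec Z$, and
\[
\eps:=\gcd(d,2),\quad n:=|\eps\tau|,\quad c:=\gcd(n,d/\eps),\quad m:=n/c=|d\tau|,\quad p:=\lfloor (d-1)/2\rfloor ,
\]
where $|\cdot|$ is the order of a point. For $d=3,4$ this $n$ is the one in \cite{WWY1,WWY2}. Let $\Sigma$ be the group of automorphisms of $S$ generated by the Heisenberg group and the dilations. For $d=3$ it contains the group $\ZZ_3\times\CC^\times$ of \cite{WWY1}.

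The results are expressed through the isogenous curve $\bar E:=E/\langle d\tau\rangle$. Let $W$ be the space of sections of a line bundle of degree $d$ on $\bar E$. The polynomial ring $\Sym W=Q_d(\bar E,0)$ carries the \emph{Feigin--Odesskii bracket}. It is preserved by a group $G\cong\ZZ_c\times\ZZ_c$, generated by the scalars $\mu_c$ and a lift of the translation by $2\tau$; see Section~\ref{sec:orders}. Let $X_k\subset W^*$ be the cone over the $k$-th secant variety of $\bar E$, with $X_0=\{0\}$, and put $X_k^\circ:=X_k\setminus X_{k-1}$, $X_0^\circ:=X_0$. For odd $d$, let $\Phi$ be the equation of the hypersurface $X_p$; it has degree $d$. For even $d$, let $\Phi_1,\Phi_2$ be the two Casimirs of degree $d/2$ recalled in Section~\ref{ssec:FO}.

\begin{theorem}\label{t:1}
For every $d\ge3$ and every torsion point $\tau$ the following hold.
\begin{enumerate}
\item First order specialization in the parameter $\tau$ makes $S$ a $\Sigma$-equivariant Poisson $Z$-order. The bracket on $Z$ has generic rank $2p$.
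\item The algebra $C:=(\Sym W)^G$ embeds in $Z$, with degrees multiplied by $m$. The bracket of $Z$ restricts on $C$ to $m^2$ times the Feigin--Odesskii bracket of $\bar E$.
\item We have
\[
Z=\begin{cases} C[g]/(g^m-\Phi), & d\text{ odd},\\
C[g_1,g_2]/\big(P_1(g_1,g_2)-\Phi_1,\ P_2(g_1,g_2)-\Phi_2\big), & d\text{ even},\end{cases}
\]
where $\deg g=d$, $\deg g_i=d/2$, and $P_1,P_2$ are coprime binary forms of degree $m$. The elements $g$ and $g_i$ are Poisson central, so \textup{(2)} determines the bracket on $Z$.
\end{enumerate}
\end{theorem}

For $d=3$ this gives \cite[Theorem 1.1]{WWY1} over $\CC$, and it shows that specializations of higher level are not needed.

The map $Y\to W^*/G$ is bijective over $X_p/G$. We say that a representation lies \emph{over} a point of $Y$, or of $W^*$, if the corresponding maximal ideal of $Z$, or of $C$, annihilates it. Set
\[
r_k:=\gcd\big(m,(d-2k)/\eps\big).
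\]

\begin{theorem}\label{t:2}
For every $d\ge3$ and every torsion point $\tau$ the following hold.
\begin{enumerate}
\item The PI degree of $S$ is $N=nm^{p-1}$, and the Azumaya locus of $S$ is the smooth locus of $Y$.
\item Let $1\le k\le p$, and let $z\in X_k^\circ$ have trivial stabilizer in $G$. Then $S$ has exactly $r_k^2$ irreducible representations over $z$, each of dimension $nm^{k-1}/r_k$.
\item Let $d$ be odd, and let $y\in Y$ lie over $Gz$ with $z\notin X_p$. Then $S$ has exactly $|G_z|$ irreducible representations over $y$, each of dimension $N/|G_z|$.
\end{enumerate}
If $d$ is prime, or if $d$ is odd and $\gcd(n,d)=1$, then \textup{(2)} and \textup{(3)} account for all nontrivial irreducible representations of $S$.
\end{theorem}

Part (3) extends the count of representations of intermediate dimension for $d=3$ in \cite{DL2,WWY1}. The splitting into $r_k^2$ representations in part (2) cannot occur for $d\le4$.

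\begin{corollary}\label{c:3}
Let $d=2p+1$, $\gcd(n,d)=1$ and $n>1$. Identify the slice $\{g=0\}$ of $Y$ with $X_p$. The symplectic cores of $Y$ are the slices $Y_\ga:=\{g=\ga\}$ for $\ga\ne0$ and the sets $X_0^\circ,\dots,X_p^\circ$. The non-Azumaya locus is $X_{p-1}$. There are exactly $p+1$ isomorphism classes of central quotients $S/\mm S$, $\mm\in Y$.
\end{corollary}

Several ingredients are due to others. The homological properties of $S$, and its finiteness over $Z$, were proved by Tate and Van den Bergh \cite{TV}. The center for $d=3,4$ was determined by Smith and Tate \cite{ST}. Odesskii and Feigin \cite{OF2} studied torsion points in all dimensions, and presented the center for odd $d$ by $d+1$ generators and one relation; here we rely on the accounts of their paper in \cite{DL1,Od}. We claim no priority for the existence of the Frobenius elements that generate $C$, or for the shape of this presentation. We give a full proof because we need a version that holds for all $(d,n)$ and is compatible with the bracket. De Laet \cite{DL1} analyzed points of order $2$, and Theorem~\ref{t:2} agrees with the PI degree he proposed for $d=5$. The link between the Feigin--Odesskii bracket and secant varieties goes back to \cite{FO}; its leaves in projective space were determined in \cite{CKS2}. Our proof of the statement on the Azumaya locus is in the spirit of Braun's work on symmetric orders \cite{Br}. The main contributions here are the Poisson orders for $d\ge5$ and the representation theory derived from them.

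Our strategy is to replace the twisted homogeneous coordinate ring by the Odesskii--Feigin homomorphisms from $S$ to algebras of difference operators. With $d$ variables the target is a free $S$-module. Central elements appear there as limits of multiples of divided powers, as they do for quantum groups at roots of unity, and their brackets can be read off directly. Freeness also forces every simple module over a generic secant point to be a weight module. The Brown--Gordon theorem then handles the other points.

Section~\ref{sec:back} contains background, and Section~\ref{sec:diff} sets up the difference operators. The Poisson orders are constructed in Section~\ref{sec:orders} and the weight modules in Section~\ref{sec:weight}. Theorem~\ref{t:1} is completed in Section~\ref{sec:center}. Theorem~\ref{t:2} and Corollary~\ref{c:3} are proved in Section~\ref{sec:rep}. Section~\ref{sec:further} treats discriminant ideals and lists the cases left open, and an appendix gives two examples.

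\section{Background and preliminary results}\label{sec:back}

\subsection{Poisson orders and symplectic cores}\label{ssec:PO}
Let $A$ be an affine algebra, module-finite over a central subalgebra $C$. It is a \emph{Poisson $C$-order} if there is a linear map $a\mapsto\partial_a$ from $C$ to the derivations of $A$ preserving $C$, such that $\{a,a'\}:=\partial_a(a')$ is a Poisson bracket. It is \emph{equivariant} for a group of automorphisms if $\partial$ is.

Suppose that $A=A_\hbar/\hbar A_\hbar$ with $\hbar$ central and regular, and choose a linear lift $\iota:Z(A)\to A_\hbar$. Then
\begin{equation}\label{e:spec}
\partial_a:=\hbar^{-1}[\iota(a),-]\bmod\hbar
\end{equation}
makes $A$ a Poisson $Z(A)$-order, and the bracket does not depend on $\iota$ \cite[\S2.2]{BG}. This is \emph{first order specialization}. The structure restricts to any Poisson subalgebra over which $A$ is finite.

Let $\mathcal P(\mm)$ be the largest Poisson ideal inside $\mm\in\maxSpec C$. The fibers of $\mm\mapsto\mathcal P(\mm)$ are the \emph{symplectic cores}.

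\begin{theorem}[{\cite[Theorem 4.2]{BG}}]\label{t:BG}
If $A$ is a Poisson $C$-order and $\mm,\mm'$ lie in one symplectic core, then $A/\mm A\cong A/\mm'A$.
\end{theorem}

Let $x$ be a smooth point of an irreducible closed Poisson subvariety $X$. Then
\begin{equation}\label{e:core}
\text{the bracket has rank $\dim X$ at }x\quad\Longrightarrow\quad\mathcal P(\mm_x)=I(X),
\end{equation}
because the Hamiltonian flows through $x$ fill a neighborhood of $x$ in $X$.

\subsection{Sklyanin algebras}\label{ssec:Skl}
Write $E=\CC/\Lambda$ with $\Lambda=\ZZ+\ZZ\eta$ and $\operatorname{Im}\eta>0$. Let $\Theta_d(\eta)$ be the $d$-dimensional space of entire functions with
\[
f(x+1)=f(x),\qquad f(x+\eta)=(-1)^de^{-2\pi i dx}f(x).
\]
It is stable under shifts of $x$ by $\frac1d\ZZ$. Fix $0\ne\theta\in\Theta_1(\eta)$. Its zeros are the points of $\Lambda$, and they are simple. The elements of $\Theta_d(\eta)$ are the scalar multiples of the products $\prod_{i=1}^d\theta(x-a_i)$ with $\sum a_i=0$.

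Put $V:=\Theta_d(\eta)$ and view tensors as functions of several variables. For $t\in\CC$, the algebra $S(t)=Q_d(E,t)$ is the quotient of $T(V)$ by the quadratic relations
\begin{equation}\label{e:rel}
\frac{\theta(y-x-(d-2)t)}{\theta(y-x+2t)}\,A(x-t,y+t),\qquad A\in V\otimes V\text{ antisymmetric}.
\end{equation}
See \cite[\S3.2]{CKS1} for a comparison of the definitions in use. Up to isomorphism $S(t)$ depends only on $E$ and the image of $t$ in $E$. Also $S(0)=\Sym V$.

By \cite{TV}, each $S(t)$ is a noetherian Koszul domain with Hilbert series $(1-T)^{-d}$, and is Artin--Schelter regular of dimension $d$, Auslander regular and Cohen--Macaulay. So it is a maximal order by \cite{St}, and its center is normal. Since the Hilbert series is constant, the spaces $S(t)_\nu$ form a holomorphic vector bundle on the $t$-line for each $\nu$. Completing these bundles at a point $t$ gives a $\CC[[\hbar]]$-free deformation $S(t+\hbar)$ of $S(t)$. All specializations below refer to this deformation, or to its Veronese subalgebras.

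The Heisenberg group $H$ is generated by $f\mapsto f(x+1/d)$ and a scalar multiple, of order $d$, of $f\mapsto e^{2\pi ix}f(x+\eta/d)$. It is finite and acts irreducibly on $V$. The map sending $A$ to \eqref{e:rel} is $H$-equivariant. So $\Sigma=\CC^\times H$ acts on the whole family.

\begin{lemma}\label{l:CY}
The local cohomology of $S(t)$ at its augmentation ideal is concentrated in degree $d$. Its graded dual is isomorphic to $S(t)(-d)$ as a bimodule.
\end{lemma}

\begin{proof}
By \cite[Theorems 6.3 and 9.2]{VdB} this holds up to a twist by an automorphism. The twist is trivial if the Nakayama automorphism of the Frobenius algebra $S(t)^!$ acts by $(-1)^{d-1}$ in degree one. That automorphism commutes with $H$, so it acts in degree one by a scalar $\lambda(t)$. It fixes the socle, so $\lambda(t)^d=1$. The algebras $S(t)^!$ have constant Hilbert series, so $\lambda$ is continuous. Thus $\lambda(t)=\lambda(0)=(-1)^{d-1}$.
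\end{proof}

\subsection{Secant varieties}\label{ssec:sec}
Let $W$ be the space of sections of a line bundle of degree $d$ on an elliptic curve $\bar E$. The \emph{span} of an effective divisor $D$ is the annihilator in $W^*$ of the sections vanishing on $D$. The cone $X_k$ is the union of the spans of the divisors of degree $k$. We use the following known facts; see \cite{vBH,Fi} and \cite[\S1]{CKS2}.
\begin{itemize}
\item $X_k$ is closed and irreducible of dimension $\min(2k,d)$.
\item If $0<2k<d$, the singular locus of $X_k$ is $X_{k-1}$.
\item If $d=2p+1$, the hypersurface $X_p$ has degree $d$.
\end{itemize}
By Riemann--Roch, a divisor of degree less than $d$ imposes independent conditions on $W$. So for $2k<d$, the spans of two divisors of degree at most $k$ meet in the span of their common part. In particular a point of $X_k^\circ$ lies in the span of a unique divisor of degree $k$.

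\section{A difference operator setting for Sklyanin algebras}\label{sec:diff}

In this section $t\in\CC$ is arbitrary. The homomorphisms $\phi_k$, the shuffle map and the elements $g_\psi$ below are due to Odesskii and Feigin; see \cite[\S2]{Od} and \cite{FO}. We include proofs because we need them at torsion points.

\subsection{The homomorphisms $\phi_k$}
Let $K_k$ be the field of meromorphic functions of $u\in(\CC/\ZZ)^k$. Let $\delta_\al$ be the standard basis vectors, and put $\one:=\sum\delta_\al$ and $\ga_\al:=t(d\delta_\al-2\cdot\one)$. Define the skew polynomial ring
\[
B_k=B_k(t):=K_k[e_1,\dots,e_k],\qquad e_\al e_\be=e_\be e_\al,\quad e_\al F(u)=F(u+\ga_\al)e_\al ,
\]
graded by $\deg e_\al=1$. For $f\in V$ set
\begin{equation}\label{e:phi}
\phi_k(f):=\sum_{\al=1}^k\frac{f(u_\al)}{\prod_{\be\ne\al}\theta(u_\al-u_\be)}\,e_\al .
\end{equation}

\begin{lemma}\label{l:free}
Formula \eqref{e:phi} defines a homomorphism $\phi_k:S(t)\to B_k$. The map $K_d\otimes_\CC S(t)\to B_d$, $F\otimes s\mapsto F\phi_d(s)$, is bijective. In particular $\phi_d$ is injective.
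\end{lemma}

\begin{proof}
Let $w$ be the tensor \eqref{e:rel}. The coefficient of $e_\al^2$ in its image is a multiple of $w(u_\al,u_\al+(d-2)t)=0$. Up to a factor symmetric in $\al$ and $\be$, the word $e_\al e_\be$ contributes
\[
\frac{w(u_\al,u_\be-2t)}{\theta(u_\al-u_\be)\theta(u_\be-u_\al-dt)}=\frac{A(u_\al-t,u_\be-t)}{\theta(u_\al-u_\be)\theta(u_\be-u_\al)} .
\]
This cancels the contribution of $e_\be e_\al$. So $\phi_k$ is well defined.

For a basis $f_i$ of $V$ the matrix $(f_i(u_\al))$ is invertible over $K_d$. Hence $K_d\phi_d(V)=\sum_\al e_\al K_d$, and
\[
K_d\,\phi_d(S(t)_\nu)=\textstyle\sum_\al e_\al K_d\,\phi_d(S(t)_{\nu-1}).
\]
By induction the map is onto. In each degree the two sides have the same dimension over $K_d$.
\end{proof}

\subsection{Elements defined by symmetric theta functions}
Put $q:=dt$ and $[j]!:=\prod_{i=1}^j\theta(-iq)/\theta(-q)$. For $\jj\in\ZZ_{\ge0}^k$ with $|\jj|=\nu$, let $u(\jj)$ be the list of the $\nu$ points
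\[
u_\al+bq-(\nu-1)t,\qquad 1\le\al\le k,\quad 0\le b<j_\al .
\]
For a symmetric tensor $F\in V^{\otimes\nu}$ and non-torsion $t$ define
\[
T_k(F,t):=\sum_{|\jj|=\nu}\frac{F(u(\jj))}{\prod_\al[j_\al]!\ \prod_{\al\ne\be}\prod_{b=0}^{j_\al-1}\theta(u_\al-u_\be+(b-j_\be)q)}\,e^{\jj}.
\]

\begin{lemma}\label{l:limit}
Let $F_t$ be a holomorphic family of symmetric tensors near $t_0$, such that no $T_k(F_t,t)$ has a pole along $t=t_0$. Then there is $s\in S(t_0)_\nu$ with $\phi_k(s)=\lim_{t\to t_0}T_k(F_t,t)$ for all $k$.
\end{lemma}

\begin{proof}
For $w\in V^{\otimes\nu}$, let $\sh_t(w)$ be the sum over all permutations of $x_1,\dots,x_\nu$ of
\[
w\big(x_1+(\nu-1)t,\ x_2+(\nu-3)t,\ \dots,\ x_\nu-(\nu-1)t\big)\prod_{i<i'}\frac{\theta(x_i-x_{i'}-q)}{\theta(x_i-x_{i'})} .
\]
Each summand has the quasi-periodicity of $V$ in each variable. The sum is symmetric with at most simple poles on the diagonals, so it has no poles. Thus $\sh_t(w)$ is a symmetric tensor. We claim that for non-torsion $t$
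\begin{equation}\label{e:sh}
\phi_k(w)=T_k(\sh_t(w),t).
\end{equation}

Evaluate $\sh_t(w)$ at $u(\jj)$, labelling the points by $(\al,b)$. An ordering contributes zero if some $(\al,b+1)$ precedes $(\al,b)$. The other orderings correspond to the words in the $e_\al$ with product $e^\jj$. Fix one. Suppose that $(\al,b)$ is in position $i$ and is preceded by $b_\be$ letters $e_\be$. The $i$-th argument of $w$ is then $u_\al+bq-2(i-1)t$, as it is in the expansion of $\phi_k(w)$. The pairs of points with the same index $\al$ contribute $[j_\al]!$ in total. For $\be\ne\al$, the pairs formed by $(\al,b)$ and the later points $(\be,b')$ contribute
\[
\prod_{b'=b_\be}^{j_\be-1}\frac{\theta(u_\al-u_\be+(b-b'-1)q)}{\theta(u_\al-u_\be+(b-b')q)}
=\frac{\theta(u_\al-u_\be+(b-j_\be)q)}{\theta(u_\al-u_\be+(b-b_\be)q)} .
\]
The denominators on the right are those of this word in $\phi_k(w)$. The numerators do not depend on the word, and are cancelled in $T_k$. This proves \eqref{e:sh}.

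For non-torsion $t$, \eqref{e:sh} and Lemma~\ref{l:free} show that $\ker\sh_t$ lies in the kernel of $V^{\otimes\nu}\to S(t)_\nu$. By dimension the two kernels are equal and $\sh_t$ is onto the symmetric tensors. So $\sh$ induces a generically invertible map of holomorphic bundles, and $s(t):=\sh_t^{-1}(F_t)\in S(t)_\nu$ is a meromorphic section with $\phi_k(s(t))=T_k(F_t,t)$. If it had a pole at $t_0$, its leading coefficient would be a nonzero element of $\ker\phi_d$ in $S(t_0)$. So it has none, and we take $s=s(t_0)$.
\end{proof}

Suppose that $d=2\ell$, so that $\ell=p+1$. Let $\Psi(\eta):=e^{2\pi ipx}\Theta_2(\eta)$. For $\psi\in\Psi(\eta)$, the function
\[
F_t=\psi(x_1+\dots+x_\ell)\prod_{i\ne i'}\theta(x_i-x_{i'}-q)
\]
is a symmetric tensor in $V^{\otimes\ell}$. It vanishes at $u(\jj)$ if some $j_\al\ge2$. So for every $t$, Lemma~\ref{l:limit} gives $g_\psi\in S(t)_\ell$ with
\begin{equation}\label{e:gpsi}
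\phi_\ell(g_\psi)=\psi(u_1+\dots+u_\ell-\ell pt)\,e_1\cdots e_\ell,\qquad \phi_p(g_\psi)=0 .
\end{equation}
The element $\phi_\ell(g_\psi)$ is central in $B_\ell$, because $\sum_\al\ga_\al=0$ and each $\ga_\al$ has coordinate sum $0$.

\subsection{The Feigin--Odesskii bracket}\label{ssec:FO}
Let $D_\jj$ be the derivative on $K_k$ in the direction $d\,\jj-2|\jj|\one$. A superscript $(c)$ denotes the $c$-th Veronese subalgebra.

\begin{lemma}\label{l:bracket}
Let $c\ge1$, and let $s,s'$ be central in $S(t)^{(c)}$. Suppose that $\phi_k(s)=\sum b_\jj e^\jj$ and $\phi_k(s')=\sum b'_\jj e^\jj$ are central in $B_k^{(c)}$. Then
\[
\phi_k(\{s,s'\})=\sum_{\jj,\jj'}\big(b_\jj D_\jj b'_{\jj'}-b'_{\jj'}D_{\jj'}b_\jj\big)e^{\jj+\jj'} .
\]
\end{lemma}

\begin{proof}
Taylor expansion defines the algebra $B_k(t+\hbar)=K_k[[\hbar]][e_1,\dots,e_k]$ and extends $\phi_k$ to $S(t+\hbar)$. By centrality we may compute the commutator modulo $\hbar^2$ with any lifts of $\phi_k(s)$ and $\phi_k(s')$ to $B_k(t+\hbar)^{(c)}$. Use the constant lifts. Each $e^\jj$ that occurs commutes with $K_k$ at $\hbar=0$. So $e^\jj F\equiv(F+\hbar D_\jj F)e^\jj$ modulo $\hbar^2$, and the formula follows.
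\end{proof}

Now take a curve $\bar E=\CC/(\ZZ+\ZZ\bar\eta)$, with $W=\Theta_d(\bar\eta)$, and let $t=0$. In this case we write $\bar\theta,\bar\phi_k,v,\xi$ for $\theta,\phi_k,u,e$. The bracket that \eqref{e:spec} gives on $\Sym W$ is the \emph{Feigin--Odesskii bracket} $\pi$. The map $\bar\phi_k$ is the pullback along
\begin{equation}\label{e:z}
z(v,\xi):=\sum_\al\frac{\xi_\al\operatorname{ev}_{v_\al}}{\prod_{\be\ne\al}\bar\theta(v_\al-v_\be)}\in W^*,
\end{equation}
so $\ker\bar\phi_k=I(X_k)$. By Lemma~\ref{l:bracket}, $\bar\phi_k$ is Poisson for the bracket
\begin{equation}\label{e:vxi}
\{\xi_\al,v_\be\}=(d\delta_{\al\be}-2)\xi_\al,\qquad\{v_\al,v_\be\}=\{\xi_\al,\xi_\be\}=0 .
\end{equation}
Thus each $X_k$ is a Poisson subvariety.

For $d=2\ell$, let $\Phi_1,\Phi_2\in\Sym^\ell W$ be the elements $g_\psi$ for a basis $\bar\psi_1,\bar\psi_2$ of $\Psi(\bar\eta)$. By \eqref{e:gpsi} they vanish on $X_p$. They are Casimirs by \eqref{e:gpsi} and \eqref{e:vxi}, since $X_\ell=W^*$ and so $\bar\phi_\ell$ is injective.

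The next statement is an affine counterpart of results in \cite{FO,CKS2}.

\begin{proposition}\label{p:FO}
\begin{enumerate}
\item If $2k<d$, then $\pi$ has rank $2k$ at every point of $X_k^\circ$.
\item If $d$ is odd, then $\Phi$ is a Casimir and $\pi$ has rank $d-1$ outside $X_p$.
\end{enumerate}
For all $d$, the generic rank of $\pi$ is $2p$.
\end{proposition}

\begin{proof}
(1) For polynomials $Q,R$ with $Q$ monic of degree $k$ and $\deg R<k$, define $\sigma(Q,R)\in W^*$ by $h\mapsto\sum\operatorname{Res}(hR/Q)$. A given $z_0\in X_k^\circ$ equals $\sigma(Q_0,R_0)$, where distinct roots of $Q_0$ are distinct in $\bar E$. The polynomials $Q_0,R_0$ are coprime, as $z_0\notin X_{k-1}$. The differential of $\sigma$ at $(Q_0,R_0)$ sends $(\dot Q,\dot R)$ to
\[
h\mapsto\textstyle\sum\operatorname{Res}\big(h(\dot RQ_0-R_0\dot Q)/Q_0^2\big).
\]
Since $2k<d$, this vanishes only if $\dot RQ_0=R_0\dot Q$, which forces $\dot Q=\dot R=0$. So $\sigma$ gives local coordinates at $z_0$ on the smooth variety $X_k^\circ$.

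Where $Q$ has simple roots $v_\al$, we have $\sigma(Q,R)=z(v,\xi)$ with $\xi_\al/R(v_\al)$ a function of $v$. The matrix $(d\delta_{\al\be}-2)$ has determinant $d^{k-1}(d-2k)\ne0$. So \eqref{e:vxi} is symplectic, and its volume form is a nonzero constant times
\[
\frac{\bigwedge dv_\al\wedge\bigwedge d\xi_\al}{\prod\xi_\al}=\pm\frac{dQ\wedge dR}{\prod R(v_\al)} .
\]
Here $dQ$ and $dR$ are the volume forms in the coefficients, and two Vandermonde factors have cancelled. The last denominator is the resultant of $Q$ and $R$. So the form is regular and nonzero at $(Q_0,R_0)$, and $\pi$ has rank $2k$ at $z_0$.

(2) Contracting $\pi^p$ with a constant volume form gives a $1$-form $\vartheta$ whose coefficients have degree $d-1$. By (1), at the points of $X_p^\circ$ we have $\vartheta=a\,d\Phi$, with $a$ regular, nowhere zero and of degree $0$. The hypersurface $X_p$ is normal, since its singular locus $X_{p-1}$ has codimension $2$ in it. So $a$ extends to $X_p$ and is constant. The coefficients of $\vartheta-a\,d\Phi$ vanish on $X_p$ and have degree less than $\deg\Phi$. Hence $\vartheta=a\,d\Phi$ everywhere. Outside $X_p$ we have $d\Phi\ne0$. So there $\pi$ has rank $2p$, with kernel spanned by $d\Phi$.

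The last claim follows from (1) and the existence of a nonconstant Casimir.
\end{proof}

\section{Construction of Poisson orders on Sklyanin algebras}\label{sec:orders}

From now on $t=\tau$ is torsion. A lift of $\tau$ to $\CC$ is a rational multiple of a primitive lattice vector. So we may choose the presentation $E=\CC/(\ZZ+\ZZ\eta)$ with $\tau\in\QQ$. Put $\zeta:=m\tau$. In $\QQ/\ZZ$, the element $q=d\tau$ has order $m$, the element $2\zeta$ has order $c$, and $d\zeta=0$.

The map $x\mapsto mx$ identifies $\bar E=E/\langle d\tau\rangle$ with $\CC/(\ZZ+\ZZ m\eta)$. We take $W:=\Theta_d(m\eta)$, and normalize $\bar\theta\in\Theta_1(m\eta)$ by
\begin{equation}\label{e:bartheta}
\bar\theta(mx)=\prod_{b=0}^{m-1}\theta(x+b/m).
\end{equation}
Define $\rho\in GL(W)$ by $(\rho h)(x):=h(x+2\zeta)$. Fourier expansion shows that its eigenvalues are $e^{4\pi ij\zeta}$, $0\le j<d$. So $G:=\mu_c\times\langle\rho\rangle$ is a subgroup of $SL(W)$ of order $c^2$. It preserves $\pi$, because $\rho$ lies in the Heisenberg group of $\bar E$. Put
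\[
C:=(\Sym W)^G\ \subset\ \wt C:=(\Sym W)^{\mu_c}.
\]

\begin{proposition}\label{p:Fr}
There is a linear injection $\Fr:\Sym W\to S$ such that for all $k$
\begin{equation}\label{e:Fr}
\bar\phi_k(a)=\sum a_\jj(v)\xi^\jj\quad\Longrightarrow\quad\phi_k(\Fr a)=\sum a_\jj(mu)e^{m\jj}.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\Fr(a)\Fr(a')=\Fr(a\cdot\rho^{-m\nu}a')$ if $a$ has degree $\nu$.
\item $f\Fr(a)=\Fr(\rho^{-1}a)f$ for $f\in V$ and $a\in\wt C$.
\item $\Fr$ embeds $\wt C$ and $C$ as central subalgebras of $S^{(c)}$ and $S$. Their images under $\phi_k$ are central in $B_k^{(c)}$ and $B_k$, respectively.
\item $S$ is a finite $C$-module of rank $c^2m^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:limit} at $t_0=\tau$ to $F_t=[m]!\,f^{\otimes m}$, where $f\in V$. If $m>1$, then $[m]!$ vanishes at $\tau$ and $[j]!$ does not for $j<m$. So only the terms $\jj=m\delta_\al$ survive in the limit. This is trivially true for $m=1$ as well. Modulo $\ZZ$, the numbers $bq$ run through the $b/m$. By \eqref{e:bartheta} we obtain $\Fr(h)\in S_m$ with
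\[
\phi_k(\Fr h)=\sum_\al\frac{h(mu_\al)}{\prod_{\be\ne\al}\bar\theta(mu_\al-mu_\be)}\,e_\al^m,\qquad
h(mx):=\prod_{b=0}^{m-1}f\big(x+\tfrac bm-(m-1)\tau\big).
\]
If $f=\prod\theta(x-a_i)$, then $h(x)=\prod\bar\theta(x-(m-1)\zeta-ma_i)$. Since $\zeta\in\frac1d\ZZ$, we have $h\in W$, and every element of $W$ arises from some $f$. This defines $\Fr$ on $W$. It is linear because $\phi_d$ is injective.

Modulo $\ZZ^k$ we have $m\ga_\al\equiv-2\zeta\one$. So $e_\al^m$ shifts $u$ by $-2\zeta\one$, and $e_\al$ shifts $v=mu$ by $-2\zeta\one$. Moreover $\bar\phi_k$ intertwines $\rho$ with the shift of $v$ by $2\zeta\one$. Consequently
\[
\Fr(h_1\cdots h_\nu):=\Fr(h_1)\Fr(\rho^mh_2)\cdots\Fr(\rho^{m(\nu-1)}h_\nu)
\]
satisfies \eqref{e:Fr}. As $\phi_d$ and $\bar\phi_d$ are injective, $\Fr$ is well defined and injective. The same shifts give (1). If $c$ divides $|\jj|$, then $e^{m\jj}$ is central in $B_k$. This gives (2) and (3).

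For a basis $h_i$ of $W$ the matrix $(h_i(mu_\al))$ is invertible over $K_d$. So by Lemma~\ref{l:free},
\[
K_d\otimes\big(S/S\Fr(W)\big)\cong B_d\Big/\sum_\al B_de_\al^m ,
\]
which is finite-dimensional over $K_d$. By the graded Nakayama lemma $S$ is finite over $\Fr(\Sym W)$, and hence over $C$. The rank is the limit at $T=1$ of the ratio of the Hilbert series, which is $|G|m^d$.
\end{proof}

We identify $C$ and $\wt C$ with their images in $S$.

\begin{proof}[Proof of Theorem~\ref{t:1}(1,2)]
Since $H$ is finite, there is a graded $H$-equivariant linear lift $\iota:Z\to S(\tau+\hbar)$. Then \eqref{e:spec} is a $\Sigma$-equivariant Poisson $Z$-order structure.

Let $a,a'\in\wt C$. Apply Lemma~\ref{l:bracket} with $k=d$, once to $\Fr a,\Fr a'$ in $S^{(c)}$ and once to $a,a'$ in $\Sym W$. We have $D_{m\jj}\big(F(mu)\big)=m^2(D_\jj F)(mu)$. So \eqref{e:Fr} gives
\begin{equation}\label{e:m2}
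\{\Fr a,\Fr a'\}=m^2\Fr\big(\{a,a'\}_\pi\big).
\end{equation}
Restricting to $C$ proves (2). Both $Z$ and $\Sym W$ are finite Poisson extensions of $C$. So they have the same generic rank, which is $2p$ by Proposition~\ref{p:FO}.
\end{proof}

\section{Weight modules over generic secant points}\label{sec:weight}

Let $\wt\Gamma_k\subset(\QQ/\ZZ)^k$ be the group generated by the $\delta_\al/m$ and by $2\tau\one$. It has order $cm^k$. Let $\Gamma_k$ be its subgroup generated by the $\ga_\al$.

\begin{lemma}\label{l:order}
For $1\le k\le p$ we have $|\Gamma_k|=cm^k/r_k$.
\end{lemma}

\begin{proof}
Put $d':=d/\eps$ and $d_k:=(d-2k)/\eps$. The group $\Gamma_k$ is the image of the integer matrix $\big((d\delta_{\al\be}-2)/\eps\big)$ acting on $(\ZZ/n)^k$. For $k\ge2$, row and column operations reduce this matrix to $d'I_{k-2}\oplus\left(\begin{smallmatrix}d'&0\\-2/\eps&d_k\end{smallmatrix}\right)$. As $\gcd(d',2/\eps)=1$, its invariant factors are $1,d',\dots,d',d'd_k$. So $|\Gamma_k|=n\cdot m^{k-2}\cdot m/r_k$. For $k=1$ the order is $n/\gcd(n,d_1)$, and $d_1$ is coprime to $c$.
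\end{proof}

Call $u\in(\CC/\ZZ)^k$ \emph{generic} if $u_\al-u_\be\notin\QQ+\ZZ\eta$ for $\al\ne\be$. For such $u$ let $\Omega:=u+\wt\Gamma_k$. Define $B(\Omega)$ like $B_k$, with $K_k$ replaced by the algebra $\Fun(\Omega)$ of functions on this finite set. Evaluating coefficients in $\phi_k$ gives a homomorphism $\phi:S\to B(\Omega)$. It satisfies \eqref{e:Fr}, and $\phi(C)$ is central. The induction in Lemma~\ref{l:free} shows that
\begin{equation}\label{e:gen}
B(\Omega)=\Fun(\Omega)\,\phi(S)
\end{equation}
whenever the matrix $(f_i(x_\al))$ has rank $k$ for all $x\in\Omega$. This is automatic for $k<d$.

A $B(\Omega)$-module $U$ is the sum of its weight spaces $U_x$, $x\in\Omega$, and $e_\al U_x\subset U_{x-\ga_\al}$. Call $U$ \emph{regular} if all the $e_\al$ act bijectively.

For the rest of the section fix $1\le k\le p$, a generic $u$, and $\xi\in(\CC^\times)^k$. Put $v:=mu$ and $z:=z(v,\xi)$. By Section~\ref{ssec:sec}, $z\in X_k^\circ$, and $z$ determines the divisor $\sum[v_\al]$ on $\bar E$. By genericity, no nontrivial translation by a multiple of $2\zeta$ preserves this divisor. Hence $G_z=1$, and
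\begin{equation}\label{e:orbit}
z(v,\xi')\in Gz\iff\xi'\in\mu_c\,\xi .
\end{equation}

\begin{lemma}\label{l:full}
Every $S$-linear map between regular $B(\Omega)$-modules is $B(\Omega)$-linear.
\end{lemma}

\begin{proof}
By \eqref{e:gen} it suffices to describe the weight spaces in terms of $S$. For $x\in\Omega$ put
\[
V_x:=\{f\in V: f(x_\al-(d-2)\tau)=0\text{ for all }\al\}.
\]
We claim that $U_x=\{w\in U:V_xw=0\}$. The inclusion $\subset$ is clear from \eqref{e:phi}.

Conversely let $V_xw=0$, and suppose that $w$ has a nonzero component $w_{x'}$. Fix $\al$ and put $x'':=x'-\ga_\al$. The component of $fw$ of weight $x''$ is
\[
\textstyle\sum_\be \kappa_\be f(x''_\be)\,e_\be w_{x''+\ga_\be},\qquad \kappa_\be\in\CC^\times .
\]
Suppose that $x''_\al$ differs in $E$ from all the points $x_\be-(d-2)\tau$. Since $2k<d$, some $f\in V_x$ vanishes at $x''_\be$ for all $\be\ne\al$, but not at $x''_\al$. Then $e_\al w_{x'}=0$, a contradiction. So $x'_\al\equiv x_\be$ modulo $\Lambda$ for some $\be$. Genericity gives $\be=\al$ and $x'_\al=x_\al$. This holds for each $\al$, so $x'=x$.
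\end{proof}

\begin{lemma}\label{l:embed}
Every simple $S$-module $M$ over $z$ embeds in a simple regular $B(\Omega)$-module.
\end{lemma}

\begin{proof}
For $j\in\ZZ/c$, let $W_j\subset W$ consist of the functions that vanish at all the points $v_\al+2j\zeta$. These spaces are permuted by $\rho$. We first show that $\Fr(W_j)M\ne M$ for some $j$.

Let $J\subset\Sym W$ be the ideal generated by $W_0W_1\cdots W_{c-1}$. It is $G$-stable and vanishes at $z$, so $J\cap C$ annihilates $M$. Each $a\in J$ is a root of $\prod_{\sigma\in G}(T-\sigma a)$, whose lower coefficients lie in $J\cap C$. So some power $J^i$ lies in $(\Sym W)(J\cap C)$, and $\Fr(J^i)M=0$. If $\Fr(W_j)M=M$ for all $j$, then Proposition~\ref{p:Fr}(1) gives $\Fr(J^i)M=M$, which is absurd. Fix $j$ with $\Fr(W_j)M\ne M$.

Extend $u$ to a generic $u'\in(\CC/\ZZ)^d$ such that $(f_i(x_\al))$ and $(h_i(mx_\al))$ are invertible for all $x\in\Omega':=u'+\wt\Gamma_d$. A very general extension works, since $k<d$ distinct points impose independent conditions on $V$ and on $W$. Put $B':=B(\Omega')$, and let $1_x$ be the idempotent of $x\in\Omega'$. By \eqref{e:gen} and a count of dimensions, $s\mapsto1_x\phi(s)$ is an isomorphism of right $S$-modules $S\to1_xB'$. In particular $B'\otimes_SM$ is finite-dimensional.

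Take $x=u'+2j\tau\one$. By \eqref{e:Fr}, the space $1_x\phi(\Fr W_j)$ is spanned by the $1_xe_\al^m$ with $\al>k$. Let $I$ be the ideal of $B'$ generated by these $e_\al^m$. Then $1_xI=1_x\phi(\Fr(W_j)S)$ by \eqref{e:gen}, so
\[
1_x(B'/I)\otimes_SM\cong M/\Fr(W_j)M\ne0 .
\]
The $e_\al$ with $\al>k$ generate a nilpotent ideal of $B'/I$. So $M':=B''\otimes_SM$ is nonzero, where $B'':=B'/(e_{k+1},\dots,e_d)$. The image of $M$ generates $M'$, so $M$ embeds in $M'$.

Pull back functions along the projection $\Omega'\to\Omega$, and send $e_\al$ to $\prod_{\be>k}\theta(u_\al-u_\be)^{-1}e_\al$. This defines a homomorphism $B(\Omega)\to B''$ compatible with the maps from $S$. Hence $M$ embeds in a composition factor $U$ of the $B(\Omega)$-module $M'$. The algebra $C$ acts on $U$ by scalars, hence through $z$.

Choose $a\in C$ that vanishes on $X_{k-1}$ but not at $z$. Then $\xi_1\cdots\xi_k$ divides $\bar\phi_k(a)$. By \eqref{e:Fr}, no $e_\al$ acts as zero on $U$. The $e_\al$ are normal elements, so $U$ is regular.
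\end{proof}

\begin{proposition}\label{p:generic}
There are exactly $r_k^2$ simple $S$-modules over $z$, each of dimension $cm^k/r_k$. In particular the PI degree $N$ of $S$ is at least $cm^p$.
\end{proposition}

\begin{proof}
Let $U$ be a simple regular $B(\Omega)$-module over $z$, and let $M$ be a simple $S$-quotient of it. By Lemma~\ref{l:embed}, $M$ embeds in a simple regular module $U'$. By Lemma~\ref{l:full}, the nonzero map $U\to M\to U'$ is an isomorphism. So $U$ is simple over $S$. The two lemmas now show that restriction is a bijection from the simple regular $B(\Omega)$-modules over $z$ to the simple $S$-modules over $z$, up to isomorphism.

Regular modules are modules over $\Fun(\Omega)\rtimes\ZZ^k$. The simple ones have dimension $|\Gamma_k|$. They are classified by a $\Gamma_k$-orbit in $\Omega$ and a character $\chi$ of $L:=\ker(\ZZ^k\to\Gamma_k)$. There are $r_k$ orbits. Each contains a point $x$ with $mx=v$, because $m\ga_1\equiv-2\zeta\one$.

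Extend $\chi$ to a character $\lambda\in(\CC^\times)^k$ of $\ZZ^k$. By \eqref{e:Fr}, $C$ acts through the point $z(v,\lambda^m)$. By \eqref{e:orbit}, this point lies in $Gz$ exactly when $\chi(m\jj)=\xi^\jj$ for all $\jj\in\ZZ^k$ whose coordinate sum is divisible by $c$. These $m\jj$ form a subgroup of $L$ of index $cm^k/|\Gamma_k|=r_k$. So there are $r_k$ choices of $\chi$ for each orbit. The last claim holds because $r_p=1$.
\end{proof}

\section{The structure of the center and its bracket}\label{sec:center}

We use the grading of $S$ throughout, and write $\omega$ for graded canonical modules.

\begin{proposition}\label{p:sym}
The ring $Z$ is Gorenstein, with $\omega_Z\cong Z(-d)$. The Azumaya locus of $S$ is the smooth locus of $Y$.
\end{proposition}

\begin{proof}
Since $Z$ is normal, the reduced trace $\trd$ maps $S$ to $Z$, and $Z$ is a direct summand of $S$. The local cohomology in Lemma~\ref{l:CY} can be computed over $Z$. So $Z$ is Cohen--Macaulay and $S$ is a maximal Cohen--Macaulay $Z$-module. Local duality gives a bimodule isomorphism $S(-d)\cong\Hom_Z(S,\omega_Z)$.

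Let $\lambda$ be the image of $1$. Then $\lambda(ss')=\lambda(s's)$. Passing to $\Frac Z$ shows that $\lambda=w_0\trd$, where $w_0=\lambda(1)/N\in\omega_Z$ has degree $d$. For $w\in\omega_Z$ we can write $w\trd=s\lambda$ with $s\in S$. Then $s=w/w_0\in S\cap\Frac Z=Z$. Therefore $\omega_Z=Zw_0$, and the reduced trace form gives an isomorphism $S\to\Hom_Z(S,Z)$.

Let $\mm$ be a smooth point. Then $S_\mm$ is free over $Z_\mm$, and its regular trace is $N\trd$. So the regular trace form of $S/\mm S$ is nondegenerate, and $S/\mm S$ is semisimple. Thus $S_\mm$ is separable over its center, that is, Azumaya. Conversely, Azumaya points are smooth because $S$ has finite global dimension \cite[Lemma 3.3]{BGo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}(3)]
Let $b:=[\Frac Z:\Frac C]$. Propositions \ref{p:Fr}(4) and \ref{p:generic} give
\begin{equation}\label{e:rank}
bN^2=c^2m^d,\qquad\text{so}\qquad b\le m^{d-2p}.
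\end{equation}
Since $G\subset SL(W)$, Watanabe's theorem shows that $C$ is Gorenstein with $\omega_C\cong C(-md)$. We first embed the ring $Z'$ displayed in the theorem birationally in $Z$.

\smallskip
\emph{Odd $d$.} By Proposition~\ref{p:sym}, $\Hom_C(Z,C)\cong\omega_Z(md)$ is a free $Z$-module on one generator of degree $-(m-1)d$. The trace of $Z/C$ is $\Delta$ times this generator, with $\Delta\in Z$ of degree $(m-1)d$. So $\Delta$ generates the different. At a height one prime $\qq$ of $Z$ with ramification index $e_\qq$, it has valuation $e_\qq-1$.

Suppose that $e_\qq>1$, and put $\pp:=\qq\cap C$. These primes are graded, since $\Delta\in\qq$. Elements of $\pp$ have valuation at least $2$ at $\qq$, so every derivation of $Z$ maps $\pp$ into $\qq$. Hence $\pp$ is a Poisson ideal of $C$. The group $G$ acts freely in codimension one. So $\pp$ defines a conic hypersurface in $W^*$ to which all Hamiltonian fields of $\pi$ are tangent. Outside $X_p$ these fields span $\ker d\Phi$, by Proposition~\ref{p:FO}, and together with the Euler field they span the tangent space. So the hypersurface is $X_p$, and $\pp=\Phi C$.

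Let $b_0$ be the sum of the residue degrees of the height one primes over $\Phi C$. By the above, the norm of $\Delta$ is a scalar multiple of $\Phi^{b-b_0}$. Comparing degrees gives $b(m-1)d=(b-b_0)md$, that is, $b=mb_0$. By \eqref{e:rank}, $b=m$ and $b_0=1$. So there is a single prime $\qq$ over $\Phi C$, and
\[
\operatorname{div}\Phi=m\qq,\qquad\operatorname{div}\Delta=(m-1)\qq .
\]
As $Z$ is normal, $g:=\Phi/\Delta$ lies in $Z_d$, and $g^m=\Phi$ after rescaling. Since $g$ has valuation one at $\qq$, it has degree $m$ over $\Frac C$. So $Z'=C[g]/(g^m-\Phi)$ embeds birationally in $Z$.

\smallskip
\emph{Even $d=2\ell$.} The map $\phi_\ell$ is injective on $C$, because $\bar\phi_\ell$ is injective. It is therefore injective on the domain $S$, which is integral over $C$. So the elements $g_\psi$ of \eqref{e:gpsi} are central. Let $g_1,g_2$ correspond to a basis $\psi_1,\psi_2$ of $\Psi(\eta)$.

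The $\Phi_i$ are $G$-invariant by \eqref{e:gpsi}, since $c\mid\ell$ and $2\ell\zeta\in\ZZ$. With $x:=\sum u_\al-\ell p\tau$ we have
\[
\phi_\ell(\Fr\Phi_i)=\bar\psi_i(mx+\ell p\zeta)\,(e_1\cdots e_\ell)^m .
\]
The shift by $\ell p\zeta\in\frac12\ZZ$ preserves $\Psi(m\eta)$. So by \eqref{e:bartheta} the coefficient is, for some $a\in\CC$, a scalar multiple of
\[
e^{2\pi ipmx}\,\bar\theta(mx-ma)\,\bar\theta(mx+ma)=\prod_{j=0}^{m-1}e^{2\pi ipx}\,\theta(x-a-\tfrac jm)\,\theta(x+a+\tfrac jm).
\]
This is a product of $m$ elements of $\Psi(\eta)$. Hence $\Phi_i=P_i(g_1,g_2)$ for a binary form $P_i$ of degree $m$. The $\bar\psi_i$ have no common zero, and $(\psi_1:\psi_2):E\to\mathbb P^1$ is onto. So $P_1$ and $P_2$ are coprime, and $Z'$ is a free $C$-module of rank $m^2$.

Consider the $m^2$ automorphisms of $B_\ell$ that shift $u_1$ by an element of $\frac1m\ZZ/\ZZ$ and scale $e_1$ by an element of $\mu_m$. They fix $\phi_\ell(C)$ pointwise. They send $(\phi_\ell g_1,\phi_\ell g_2)$ to $m^2$ distinct pairs of central elements, since no nontrivial translation fixes the elliptic function $\psi_1/\psi_2$ of degree two. So $g_1,g_2$ generate an extension of $\Frac C$ of degree at least $m^2$. Thus $Z'\to Z$ is injective, and it is birational by \eqref{e:rank}.

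\smallskip
\emph{Conclusion.} In both cases $Z'$ is a complete intersection over $C$. The degrees of its generators sum to $d$, and those of its relations sum to $md$. Hence $\omega_{Z'}\cong Z'(-md-d+md)=Z'(-d)$. We have $\omega_Z\cong\Hom_{Z'}(Z,\omega_{Z'})$. So by Proposition~\ref{p:sym} the conductor $\Hom_{Z'}(Z,Z')$ contains a nonzero element of degree $0$. Therefore $Z=Z'$.

The elements $\Phi$ and $\Phi_i$ Poisson commute with $C$, hence with its algebraic extension $Z$. The elements $g$ and $g_i$ are algebraic over them, so they are Poisson central too.
\end{proof}

\section{Representation theory of $S$}\label{sec:rep}

\subsection{Proof of Theorem~\ref{t:2}(1,2)}
We have just shown that $b=m^{d-2p}$. So $N=cm^p=nm^{p-1}$ by \eqref{e:rank}. Proposition~\ref{p:sym} gives the rest of (1).

The map $W^*\to W^*/G$ is \'etale at points with trivial stabilizer. By Proposition~\ref{p:FO}(1), \eqref{e:m2} and \eqref{e:core}, all such points of $X_k^\circ$ map into one symplectic core of $C$. The point of Proposition~\ref{p:generic} is among them. Part (2) now follows from Theorem~\ref{t:BG}, applied to the Poisson $C$-order $S$.\qed

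\subsection{Proof of Theorem~\ref{t:2}(3)}
Let $\ga:=g(y)\ne0$. The algebra $A:=S/(g-\ga)$ is $\ZZ/c$-graded, as $c\mid d$. It is strongly graded, because $1=g/\ga\in(A_1)^d$. Its identity component is $A_0=S^{(c)}/(g-\ga)$.

By \eqref{e:m2}, $S^{(c)}$ is a Poisson $\wt C$-order. Its Hamiltonian derivations kill $g^m=\Phi$, and hence $g$. So $A_0$ is a Poisson order over $\wt Y:=\{\Phi=\ga^m\}/\mu_c$. This variety is smooth and irreducible, and it is symplectic by Proposition~\ref{p:FO}(2). By Theorem~\ref{t:BG}, the fibers $A_0(x)$, $x\in\wt Y$, are all isomorphic.

The points $y'\in Y$ with $g(y')=\ga$ correspond to the $\langle\rho\rangle$-orbits $O\subset\wt Y$. By Proposition~\ref{p:Fr}(2), $I(O)A=AI(O)$. So $A_O:=A/I(O)A$ is strongly graded, with identity component $\prod_{x\in O}A_0(x)$. It has the same simple modules as $S/\mm_{y'}S$, since $I(O)$ is the radical of $\mm_{y'}\CC[\wt Y]$.

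First take a free orbit $O$. Then $I(O)=\mm_{y'}\CC[\wt Y]$ and $y'$ is a smooth point of $Y$, so $A_O\cong M_N(\CC)$. The identity component is the fixed ring of an automorphism of order dividing $c$. It is therefore a product of at most $c$ matrix algebras, whose sizes sum to $N$. It is also a product of $c$ isomorphic fibers. So $A_0(x)\cong M_{N/c}(\CC)$ for all $x\in\wt Y$.

Now let $O$ correspond to $y$, and put $s:=|G_z|$. Then $|O|=c/s$, since $G_z\cap\mu_c=1$. By Proposition~\ref{p:Fr}(2), the homogeneous components of $A_O$ permute the idempotents $1_x$, $x\in O$, transitively. So each $1_x$ is full. The corner $1_xA_O1_x$ is strongly graded by a cyclic group of order $s$, with identity component $M_{N/c}(\CC)$. The centralizer of that component is a twisted group algebra of $\ZZ/s$, hence is $\CC^s$. Thus the corner is $M_{N/c}(\CC)^s$. It follows that $A_O$ has $s$ simple modules, each of dimension $(c/s)(N/c)=N/s$.

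It remains to prove the last sentence of the theorem. Only the trivial module lies over the origin, since $S/Z_+S$ is finite-dimensional and connected graded. If $c=1$, then $G$ is trivial. Otherwise $d$ is prime and $c=d$. A nontrivial element fixing $z\in X_k^\circ$, $k\ge1$, would then give a translation of order $d$ that preserves a divisor of degree $k<d$. This is impossible.\qed

\subsection{Proof of Corollary~\ref{c:3}}
Here $G=1$, $m=n$, and $Y=\{g^n=\Phi\}\subset W^*\times\CC$. Since $n>1$, the singular locus of $Y$ is that of $X_p$, namely $X_{p-1}$. The slices $Y_\ga$ and the cones $X_k$ are irreducible Poisson subvarieties. So Proposition~\ref{p:FO} and \eqref{e:core} give the list of cores.

Outside $X_{p-1}$ the central quotient is $M_{n^p}(\CC)$. Along $X_k^\circ$, $0\le k<p$, it is constant by Theorem~\ref{t:BG}. Its largest semisimple quotient there has dimension $r_k^2(n^k/r_k)^2=n^{2k}$. So these $p+1$ algebras are pairwise non-isomorphic.\qed

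\section{Additional results and further directions}\label{sec:further}

Brown and Yakimov \cite[Main Theorem]{BY} describe the zero set of the $j$-th discriminant ideal of $S$, taken with the reduced trace. It consists of the $\mm$ for which the squares of the dimensions of the simple $S/\mm S$-modules sum to less than $j$. The same holds for the modified discriminant ideals. The proof of Corollary~\ref{c:3} therefore gives the following.

\begin{proposition}
Under the hypotheses of Corollary~\ref{c:3}, let $0\le k<p$ and $n^{2k}<j\le n^{2k+2}$. Then the $j$-th discriminant ideal and the $j$-th modified discriminant ideal of $S$ both have zero set $X_k$.\qed
\end{proposition}

Theorem~\ref{t:2} leaves two kinds of central characters untreated. The first are the nonzero points of $X_p$ with nontrivial stabilizer, which occur only for composite $d$ and $c>1$. The second are the singular points of $Y$ that do not lie over $X_p$, for even $d$. For $d=4$ the latter are studied in \cite{WWY2}. We have also not considered ground fields other than $\CC$.

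\section{Appendix: Examples in dimensions 3 and 5}

\subsection{Dimension 3}
If $3\nmid n$, then $Z=\CC[z_1,z_2,z_3,g]/(g^n-\Phi)$, where $\Phi$ is the cubic equation of $\bar E$. The identity $\vartheta=a\,d\Phi$ in Proposition~\ref{p:FO} says that the bracket is, up to a scalar, the Jacobian bracket of \cite{WWY1}.

If $3\mid n$, let $h_1,h_2,h_3$ be an eigenbasis for $\rho$. Then $C=\CC[h_1^3,h_2^3,h_3^3,h_1h_2h_3]$. The nonzero points with nontrivial stabilizer lie on the three coordinate axes, and their stabilizers have order $3$. They give the three singular curves of \cite{WWY1}, with three representations of dimension $n/3$ over each nonzero point.

\subsection{Dimension 5}
Let $n=3$. Then $Y=\{g^3=\Phi\}$, where $\Phi$ is the quintic equation of the secant variety of $\bar E\subset\mathbb P^4$. The PI degree is $9$, and the non-Azumaya locus is the cone $X_1$ over $\bar E$. Since $r_1=3$, there are nine one-dimensional representations over each point of $X_1^\circ$.

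These can be seen directly. We have $(d-2)\tau=0$, so $\phi_1(S)$ is the commutative coordinate ring of the cone over $E$. That cone maps to $X_1$ with degree $9$.

\end{document}
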